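\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\it Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}

\begin{document}

\title{Stochastic Ordering and\\ Monotone Factors of Bernoulli Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider two i.i.d.\ fields indexed by a countably infinite group, with values
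in a finite partially ordered set, one stochastically smaller than the other.
We determine exactly when the smaller field can be obtained from the larger by
a deterministic map that commutes with translations and never increases a
coordinate. For amenable groups the obvious entropy inequality is necessary and
sufficient, and at equal entropy the map can be made an isomorphism. For
nonamenable groups the map exists except in one explicit degenerate case. The
latter criterion also holds on regular trees, for maps that commute with all
automorphisms. These results answer two questions of Soo and Wilkens. They also
remove the strict entropy inequality from the monotone Sinai theorem of Quas
and Soo.

\medskip\noindent
{\em Short title.\/} Monotone factors of Bernoulli shifts.

\medskip\noindent
{\em AMS subject classifications.\/} Primary 37A35; secondary 60E15, 37A20,
06A06.
\end{abstract}

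\section{Introduction}\label{s:intro}

Let $P$ and $Q$ be probability measures on a finite partially ordered set
(poset) $S$. We write $Q\preceq P$ if $Q(U)\le P(U)$ for all increasing sets
$U$. By Strassen's theorem~\cite{Strassen}, this holds exactly when there is a
{\em monotone coupling\/}, that is, a pair $(X,Y)$ with laws $P$ and $Q$ such
that $Y\le X$. Producing $Y$ from $X$ ordinarily calls for extra randomness.
Our subject is whether an infinite family of copies of $X$ can supply that
randomness itself.

Let $\Gamma$ be a countably infinite group with identity $1$. It acts on
$S^\Gamma$ by $(gx)_h:=x_{g^{-1}h}$. A {\em factor\/} from $P^\Gamma$ to
$Q^\Gamma$ is a measurable map $\phi$, defined almost everywhere, that commutes
with the action and carries $P^\Gamma$ to $Q^\Gamma$. It is an
{\em isomorphism\/} if it has an inverse of the same kind. It is
{\em monotone\/} if, almost surely,
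\begin{equation}\label{e:mono}
 \phi(x)_g\le x_g\quad\text{for all } g\in\Gamma .
\end{equation}
A monotone factor can exist only if $Q\preceq P$. When $\Gamma$ is amenable, a
factor cannot increase entropy~\cite{OW}, so the Shannon entropies must also
satisfy
\begin{equation}\label{e:ent}
 H(P)\ge H(Q).
\end{equation}

Without~\eqref{e:mono} the existence of factors is well understood. For
$\Gamma=\Z$, condition~\eqref{e:ent} suffices~\cite{Sinai}, and equality gives
an isomorphism~\cite{Ornstein}. These theorems extend to amenable
groups~\cite{OW}, and the second extends to all countably infinite
groups~\cite{Seward}. Over a nonamenable group, any two nontrivial Bernoulli
shifts factor onto each other~\cite{Bowen19}.

Much less has been known under~\eqref{e:mono}. For $\Gamma=\Z$,
Ball~\cite{Ball} constructed finitary monotone factors when $Q$ charges two
symbols and~\eqref{e:ent} is strict. Quas and Soo~\cite{QS} obtained monotone
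factors for arbitrary finite alphabets, again with strict inequality.
Soo~\cite{Soo} reached equal entropy for two symbols. To our knowledge the
general case of equal entropy has remained open, even on $\Z$.

Soo and Wilkens~\cite{SW} treated two symbols on nonabelian free groups, where
a monotone factor can increase entropy. They asked whether stochastic ordering
yields a monotone factor for larger alphabets, and expressed the hope that no
entropy restriction is needed. They also asked whether their two-symbol map can
be replaced by one that commutes with all automorphisms of the underlying tree.
Stochastic ordering is in fact not quite enough.

\begin{example}\label{x:exceptional}
Let $S$ be the chain $0<1<2$, and let
$$
 P:=(0,\tfrac12,\tfrac12),\qquad Q:=(\tfrac14,\tfrac14,\tfrac12).
$$
Then $Q\preceq P$. Suppose that $Y=\phi(X)$ for a monotone factor $\phi$. The
event $\{Y_g=2\}$ is contained in $\{X_g=2\}$ and has the same probability.
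Hence $X_g=\max(Y_g,1)$ for all $g$. Since $Y$ is i.i.d., it follows that given
$X$, the values of $Y$ on $\{g:X_g=1\}$ are fair coin tosses. So $Y$ is not a
function of $X$, and no monotone factor exists over any group.\qed
\end{example}

Call a pair $Q\preceq P$ {\em exceptional\/} if there is a map $\theta$, not
injective on the support of $Q$, such that $X=\theta(Y)$ in every monotone
coupling. Such a pair has $H(P)<H(Q)$. When $S$ is a chain, exceptional pairs
can be recognized from their distribution functions (Example~\ref{x:chain}).
Our main result is that there is no further obstruction.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a countably infinite group, and let $Q\preceq P$ be probability
measures on a finite poset.
\begin{itemize}
\item[{\rm(a)}] If $\Gamma$ is amenable, then there is a monotone factor from
$P^\Gamma$ to $Q^\Gamma$ if and only if $H(P)\ge H(Q)$.
\item[{\rm(b)}] If $\Gamma$ is nonamenable, then there is a monotone factor from
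$P^\Gamma$ to $Q^\Gamma$ if and only if the pair is not exceptional.
\item[{\rm(c)}] If $H(P)=H(Q)$ and $\Gamma$ has an infinite amenable subgroup,
then there is a monotone isomorphism from $P^\Gamma$ to $Q^\Gamma$.
\item[{\rm(d)}] For fields on the vertices of a regular tree of degree at
least~$3$, there is a monotone factor commuting with all automorphisms if and
only if the pair is not exceptional.
\end{itemize}
\end{theorem}

For instance, on a nonamenable group or a regular tree, Bernoulli percolation
of any density $p\in(0,1)$ can be thinned deterministically to any smaller
density. By reversing the order, it can also be thickened to any larger one. We
do not know whether~(c) holds for groups with no infinite amenable subgroup.

The method has a parallel in the work of Fill and Machida~\cite{FM} on realizing a
system of stochastic inequalities by random variables. Their positive results
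rest on acyclicity. When the index poset has cycles, they insert an
intermediate probability measure between the lower and the upper measures, and
weld the two sides together conditionally independently at the new element
\cite[Proposition~5.2 and Theorem~5.1]{FM}. We insert an intermediate law as
well, now chosen to have {\em less entropy\/} than the source. The entropy so
released replaces the strict inequality in the amenable case. In the
nonamenable case it is amplified into an unlimited supply of randomness.
Acyclicity enters through the fact that a coupling with nearly acyclic support
is nearly deterministic.

Section~\ref{s:finite} contains these two finite constructions,
Propositions~\ref{p:insert} and~\ref{p:block}. To apply them we must choose
blocks of sites by looking at the field, without biasing the values inside the
blocks. Section~\ref{s:stop} shows that this can be done in every infinite
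group, at the cost of an arbitrarily small fraction of the sites
(Proposition~\ref{p:sparse}). Parts~(a) and~(c) of Theorem~\ref{t:main} are
proved in Section~\ref{s:amenable}, part~(b) in Section~\ref{s:nonamenable},
and part~(d) in Section~\ref{s:tree}.

\section{Couplings on finite sets}\label{s:finite}

In Section~\ref{s:rigid} we replace the partial order by the support of a
coupling and dispose of the exceptional pairs. The intermediate law is
constructed in Section~\ref{s:insert}. Section~\ref{s:block} shows how a
surplus of entropy makes a coupling of long vectors almost deterministic.

\subsection{Supports and rigidity}\label{s:rigid}

From now on $P$ and $Q$ are strictly positive probability measures on finite
sets $A$ and $B$, and $\lambda$ is a coupling of them with support
$R\subseteq A\times B$. We write $\lambda(\cdot\,|\,a)$ for the conditional law
of the second coordinate given the first. A {\em $\lambda$-factor\/} is a factor
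$\phi$ from $P^\Gamma$ to $Q^\Gamma$ such that $(x_g,\phi(x)_g)\in R$ for all
$g$, almost surely. We call $\lambda$ {\em rigid\/} if each $b\in B$ is paired
in $R$ with only one element $\theta(b)$ of $A$.

In the setting of Theorem~\ref{t:main}, take $A$ and $B$ to be the supports of
$P$ and $Q$. The monotone couplings form a convex set, so one of them,
$\lambda$, has a support containing the supports of all the others. For this
$\lambda$, monotone factors and $\lambda$-factors are the same thing. The pair
is exceptional precisely when $\lambda$ is rigid and $\theta$ is not injective.

\begin{lemma}\label{l:rigid}
Let $\lambda$ be rigid. If $\theta$ is injective, then there is a
$\lambda$-factor that is an isomorphism. Otherwise $H(P)<H(Q)$ and there is no
$\lambda$-factor.
\end{lemma}

\begin{proof}
In the first case apply $\theta^{-1}$ to each coordinate. In the second case
$P$ is the image of $Q$ under a map that is not injective, so $H(P)<H(Q)$. If
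$Y=\phi(X)$ for a $\lambda$-factor $\phi$, then $X_g=\theta(Y_g)$ for all $g$.
As $Y$ is i.i.d., the law of $Y_1$ given $X$ is $Q$ conditioned on
$\theta^{-1}(X_1)$. With positive probability this is not a point mass, a
contradiction.
\end{proof}

\begin{example}\label{x:chain}
Let $S$ be a chain, and let $F_P\le F_Q$ be the distribution functions of
$Q\preceq P$. The pair is exceptional if and only if $|B|>|A|$ and
\begin{equation}\label{e:chain}
 F_P(a)=F_Q(a)\quad\text{for every } a\in A.
\end{equation}
It is enough to check that~\eqref{e:chain} is equivalent to rigidity of the
monotone coupling $\lambda$ of largest support. Under~\eqref{e:chain}, the
events $\{X\le a\}$ and $\{Y\le a\}$ agree almost surely for $a\in A$, so
$X=\min\{a\in A:a\ge Y\}$. Suppose instead that $F_Q(a)>F_P(a)$ for some
$a\in A$. Then $R$ contains a pair $(x,y)$ with $y\le a<x$, as well as some pair
$(a,y')$. Moving a little mass from these two pairs to $(x,y')$ and $(a,y)$
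gives another monotone coupling. Thus $(a,y)\in R$ too, and $\lambda$ is not
rigid.\qed
\end{example}

\subsection{Inserting a law of smaller entropy}\label{s:insert}

The variable $W$ below is of the kind studied in the theory of common
information~\cite{Wyner,KLE}. There the joint law of $X$ and $Y$ is prescribed.
Here only its marginals and a bound on its support are prescribed, and the proof
uses this freedom.

\begin{proposition}\label{p:insert}
Suppose that $\lambda$ is not rigid. Then there are an integer $\ell$ and random
variables $X^*,W,Y^*$, each taking finitely many values, such that
\begin{itemize}
\item[{\rm(i)}] $X^*$ has law $P^\ell$, $Y^*$ has law $Q^\ell$, and
$(X^*_i,Y^*_i)\in R$ for all $i$;
\item[{\rm(ii)}] $X^*$ and $Y^*$ are conditionally independent given $W$;
\item[{\rm(iii)}] $H(W)<\ell H(P)$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $a\ne a'$ and $b$ with $(a,b),(a',b)\in R$. Let $\sigma_0$ be the
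restriction of $\lambda$ to $\{a,a'\}\times B$, and let
$$
 \sigma:=P(a)\,\delta_{(a,b)}+P(a')\,\delta_{(a',b)} .
$$
The measures $\sigma$ and $\sigma_0$ have the same first marginal, and
$\sigma\le C\lambda$ for some constant $C$. Write $h$ for the binary entropy
function, and put $h_0:=h\bigl(P(a)/(P(a)+P(a'))\bigr)>0$. Fix $t<1$ so close
to $1$ that
\begin{equation}\label{e:t}
 h(\tau)<\tau h_0\quad\text{for all }\tau\in[t^2,1].
\end{equation}
Since $\eta:=\lambda(a,b)/Q(b)$ is less than $1$, we can fix $s$ with
$C\eta^s\le1-t$.

Let $(x,y)\in A^r\times B^r$ have law $\lambda^r$. Let $q(x,y)$ be the indicator
of the event that $x=(a,\dots,a)$ and at least $s$ coordinates of $y$ equal $b$.
Take $r$ so large that
$$
 t':=\E[\,q\mid x=(a,\dots,a)\,]\ge t .
$$
The function $\bar q(y):=\E[\,q\mid y\,]$ is at most $\eta^s$. With $\ell:=r+1$,
define
$$
 \pi:=\lambda\otimes\lambda^r+t\,(\sigma-\sigma_0)\otimes\bigl((q-\bar q)\lambda^r\bigr),
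 \qquad
 \pi_*:=t\,\sigma\otimes(q\lambda^r).
$$
Both are carried by $R^\ell$. The first marginal of $\sigma-\sigma_0$ vanishes,
and so does the second marginal of $(q-\bar q)\lambda^r$. Hence $\pi$ has
marginals $P^\ell$ and $Q^\ell$. Moreover,
$$
 \pi-\pi_*\ \ge\ \lambda\otimes\lambda^r-t\,\sigma_0\otimes(q\lambda^r)
 -t\,\sigma\otimes(\bar q\lambda^r)\ \ge\ (1-t-C\eta^s)\,\lambda^\ell\ \ge\ 0 .
$$
So $\pi$ is a coupling, and it is the sum of the nonnegative measures $\pi_*$
and $\pi-\pi_*$.

Draw $(X^*,Y^*)$ from $\pi$, recording which summand was used. Let $W$ be a new
symbol $*$ if $\pi_*$ was used, and let $W:=X^*$ otherwise. Under $\pi_*$, the
word $X^*$ is $(a,a,\dots,a)$ or $(a',a,\dots,a)$, with odds $P(a):P(a')$,
independently of $Y^*$. This gives~(i) and~(ii).

Let $\mu$ be the total probability of these two words. Given that $X^*$ equals
either of them, $W=*$ with probability $\tau:=tt'\in[t^2,1]$. Therefore
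$$
 H(W)-H(X^*)=H(W\,|\,X^*)-H(X^*\,|\,W)=\mu\,h(\tau)-\mu\tau h_0,
$$
which is negative by~\eqref{e:t}.
\end{proof}

\subsection{Couplings with nearly acyclic support}\label{s:block}

The support of an extreme coupling of two given measures is a forest. It
therefore splits few atoms of the first measure if the second has few atoms.
This observation underlies the marriage lemmas of~\cite{KS,QS}. We add a small
number of linear constraints, which can create only a small number of
independent cycles.

\begin{proposition}\label{p:block}
Let $\gamma,\delta>0$. Let $\Cc$ be a finite collection of laws of pairs $(U,V)$,
each taking finitely many values and satisfying $H(U)-H(V)\ge\gamma$. Then for
all large $m$ and all $\pi_1,\dots,\pi_m\in\Cc$, there are random vectors
${\bf U}=(U_1,\dots,U_m)$ and ${\bf V}=(V_1,\dots,V_m)$ such that
\begin{itemize}
\item[{\rm(i)}] the $U_i$ are independent, and the $V_i$ are independent;
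\item[{\rm(ii)}] $(U_i,V_i)$ has law $\pi_i$ for each $i$;
\item[{\rm(iii)}] $\Prob({\bf V}\ne f({\bf U}))\le\delta$ for some function $f$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $C$ denotes constants that depend only on $\Cc$ and $\gamma$. Let
$\rho:=\pi_1\otimes\cdots\otimes\pi_m$. Let $p$ and $q$ be its two marginals,
with entropies $h_p$ and $h_q$, so that $h_p\ge h_q+\gamma m\ge\gamma m$. Put
$$
 \Uc:=\{u:p(u)\le e^{-h_p+\gamma m/3}\},\qquad
 \Vc:=\{v:q(v)\ge e^{-h_q-\gamma m/3}\}.
$$
Then $|\Vc|\le e^{h_q+\gamma m/3}$. By Chebyshev's inequality, the restriction
$\rho'$ of $\rho$ to $\Uc\times\Vc$ has mass at least $1-C/m$. View $\rho'$ as a
matrix, and let $\Uc'\subseteq\Uc$ index its nonzero rows.

Consider the nonnegative matrices on $\Uc'\times\Vc$ that have the same row sums
and column sums as $\rho'$, and the same image under each map
$(u,v)\mapsto(u_i,v_i)$. They form a nonempty polytope, defined by at most
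$|\Uc'|+|\Vc|+Cm$ linear equations. A vertex $\rho''$ of this polytope has at
most that many nonzero entries. Each of its rows has at least one. So at most
$|\Vc|+Cm$ rows have more than one, and these rows have total mass at most
$$
 (|\Vc|+Cm)\,e^{-h_p+\gamma m/3}\le e^{-\gamma m/3}+Cm\,e^{-2\gamma m/3}.
$$
Give $({\bf U},{\bf V})$ the law $\rho-\rho'+\rho''$. Then (i) and~(ii) hold.
Whenever row $u$ of $\rho''$ has a single nonzero entry, let $f(u)$ be its
column, and define $f$ arbitrarily elsewhere. The probability in~(iii) is at
most $C/m$ plus the quantity just displayed.
\end{proof}

\section{Stopping sets}\label{s:stop}

Throughout this section $X$ has law $P^\Gamma$, with $|A|\ge2$.
Section~\ref{s:derived} collects standard facts about equivariant constructions.
In Section~\ref{s:fresh} we construct a sparse set of sites whose values break
all the symmetries of $\Gamma$ and leave the remaining values i.i.d.

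\subsection{Equivariant constructions}\label{s:derived}

A field, set, partition or bijection on $\Gamma$ is {\em derived from\/} a random
field $Z$ if it is given by an equivariant Borel function of $Z$. The
{\em density\/} of a derived set is the probability that it contains $1$. A
field $Z$ is {\em free\/} if, almost surely, $gZ\ne Z$ for all $g\ne1$.

Let $Z$ be free and derived from $X$. Its law is ergodic and nonatomic. In the
following list, all objects are derived from $Z$.

\begin{itemize}
\item[(F1)] For each finite $K\subset\Gamma$, there is a coloring of $\Gamma$ by
finitely many colors that is injective on every translate $gK$. It is defined
for every configuration with trivial stabilizer~\cite{KST}.
\item[(F2)] A set can be split into sets of any prescribed densities with the
correct sum. Any two sets of equal density are matched by a
bijection~\cite{KM}.
\item[(F3)] For every $m$, a set of positive density can be partitioned into
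ordered $m$-tuples. It can also be partitioned into {\em lines\/}, that is,
subsets ordered like $\Z$.
\end{itemize}
The first part of~(F3) follows from~(F2). For the second, repeatedly concatenate
tuples in pairs. The density of first and last entries tends to zero, so almost
surely every site eventually has a predecessor and a successor.

The next lemma is a simple case of the theorem of Ab\'ert and Weiss~\cite{AW}.
It lets us compute with labels derived from $Z$ as though they were i.i.d.\ and
independent of $X$.

\begin{lemma}\label{l:labels}
Let $Z$ be free and derived from $X$. Let $K\subset\Gamma$ be finite, and let
$\psi$ be a bounded Borel function on $A^\Gamma\times[0,1]^K$. Then there are
labels $u_g\in[0,1]$, derived from $Z$ and distinct on every translate $gK$,
such that
$$
 \E\,\psi(X,u|_K)\le\E\int_{[0,1]^K}\psi(X,v)\,dv .
$$
\end{lemma}

\begin{proof}
Take a coloring $c$ as in~(F1). Assign independent uniform values $\xi(i)$ to
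the colors $i$, independently of $X$, and put $u_g:=\xi(c_g)$. Given $X$, the
labels on $K$ are independent and uniform. So the two sides are equal after
averaging over $\xi$, and some injective $\xi$ satisfies the inequality. Fix
that $\xi$.
\end{proof}

\subsection{Sparse stopping sets}\label{s:fresh}

A {\em stopping set\/} is an equivariant Borel map $x\mapsto D(x)\subseteq\Gamma$
such that $D(x')=D(x)$ whenever $x'$ agrees with $x$ on $D(x)$. We write $D$ for
$D(X)$, and $X^D$ for the field that equals $X$ on $D$ and is blank elsewhere.

\begin{lemma}\label{l:fresh}
Let $D$ be a stopping set.
\begin{itemize}
\item[{\rm(i)}] Given $X^D$, the variables $X_g$, $g\notin D$, are i.i.d.\ with
law $P$.
\item[{\rm(ii)}] Let $Y$ be a field defined on the same probability space as $X$.
Suppose that given $X^D$ the $Y_g$ are independent, with law
$\lambda(\cdot\,|\,X_g)$ for $g\in D$ and law $Q$ for $g\notin D$. Then $Y$ has
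law $Q^\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G\subset\Gamma$ be finite and let $f$ be a bounded Borel function. Suppose
that $x$ and $x'$ differ only on $G$. If either $D(x)$ or $D(x')$ misses $G$,
then these two sets are equal, and $x$ and $x'$ agree on them. Hence
$f(X^D){\bf 1}\{D\cap G=\emptyset\}$ does not depend on $X|_G$, and~(i) follows.

The hypothesis of~(ii) determines the law of $Y$. By~(i), that hypothesis holds
when $(X,Y)$ has law $\lambda^\Gamma$.
\end{proof}

In the following construction, a sparse set of ``seeds'' certifies almost
everywhere that a rare pattern is absent. This is in the spirit of algorithms
that are unlikely to read any given bit~\cite{BSW}. The seeds are themselves
derived from the occurrences of the pattern, so no extra randomness is needed.

\begin{proposition}\label{p:sparse}
For every $\delta\in(0,1)$ there is a stopping set $D$ of density less than
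$\delta$ such that $X^D$ is free.
\end{proposition}

\begin{proof}
Fix $a\in A$ with $P(a)\le1/2$, and put $p:=\delta/2$. Choose a prime $k\ge3$
with $ke^{-pk/2}<\delta/2$. Choose a $k$-element set $F\ni1$ that is not a
subgroup. This is possible because a subgroup of prime order is determined by
any one of its nonidentity elements. The group $\{w:wF=F\}$ is contained in $F$,
and its order divides $k$, so it is trivial. Define
$$
 M(x):=\{g\in\Gamma: x_{gf}=a\text{ for all }f\in F\}.
$$

We claim that $M(X)$ is free. Let $h\ne1$. For every $g$ we have $hgF\ne gF$, so
the event $\{g\in M(X),\ hg\notin M(X)\}$ has probability at least
$P(a)^k(1-P(a))$. These events are independent along an infinite sequence of
sites $g$ for which the sets $gF\cup hgF$ are disjoint. Almost surely one of
them occurs, and then $hM(X)\ne M(X)$.

Let $u$ be labels derived from $M$, to be specified below. Call $g$ a
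{\em seed\/} if $u_g<p$. Call $g$ {\em open\/} if $x$ equals $a$ at every seed in
$gF$. Put
$$
 D(x):=\{\text{seeds}\}\ \cup\bigcup_{g\text{ open}}gF .
$$
If $M(x)$ has a nontrivial stabilizer, put $D(x):=\Gamma$ instead.

Suppose that $M(x)$ has trivial stabilizer and that $x'$ agrees with $x$ on
$D(x)$. If $g$ is open for $x$, then $x$ and $x'$ agree on $gF$. If it is not,
then $gF$ contains a seed at which both differ from $a$. In either case
$g\in M(x)$ if and only if $g\in M(x')$. So $M(x')=M(x)$. It follows that $x$
and $x'$ have the same labels, the same seeds and the same open sites. Thus $D$
is a stopping set. The same argument shows that $M(X)$ is derived from $X^D$,
and so $X^D$ is free.

By invariance,
$$
 \Prob(1\in D)\le\Prob(1\text{ is a seed})+k\,\Prob(1\text{ is open}).
$$
The right side has the form $\E\,\psi(X,u|_F)$. For i.i.d.\ uniform labels
independent of $X$, it equals
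$$
 p+k\bigl(1-p(1-P(a))\bigr)^k\le p+ke^{-pk/2}<\delta .
$$
Lemma~\ref{l:labels} supplies labels derived from $M$ that do at least as well.
\end{proof}

\section{The monotone factor problem on amenable groups}\label{s:amenable}

Our goal in this section is the following theorem.

\begin{theorem}\label{t:amenable}
Let $\Gamma$ be amenable. If $H(P)\ge H(Q)$, then there is a $\lambda$-factor
from $P^\Gamma$ to $Q^\Gamma$. If $H(P)=H(Q)$, then there is one that is an
isomorphism.
\end{theorem}

As in~\cite{QS,Soo}, we use the category method of Burton and Rothstein
(see~\cite{BKS}). Section~\ref{s:dense} proves the density statement that the
method requires, and Section~\ref{s:baire} completes the argument.

\subsection{Approximating a joining}\label{s:dense}

Let $\Jc$ be the set of invariant probability measures on $R^\Gamma$ with
marginals $P^\Gamma$ and $Q^\Gamma$. It contains $\lambda^\Gamma$, and it is
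compact and metrizable in the weak topology. For $J\in\Jc$ put
$$
 e(J):=\inf_f J\{(x,y):y_1\ne f(x)\},
$$
the infimum being over Borel functions $f:A^\Gamma\to B$. Functions of finitely
many coordinates give the same infimum, so $e$ is upper semicontinuous.

\begin{proposition}\label{p:dense}
Suppose that $\Gamma$ is amenable, $\lambda$ is not rigid, and $H(P)\ge H(Q)$.
Let $J\in\Jc$, let $K\ni1$ be finite, and let $0<\delta<1/4$. Then there is
$J'\in\Jc$ with $e(J')\le4\delta$ whose marginal on $R^K$ is within $3\delta$ of
that of $J$ in total variation.
\end{proposition}

\begin{proof}
Take $\ell$ and $(X^*,W,Y^*)$ from Proposition~\ref{p:insert}, and put
$\gamma:=\ell H(P)-H(W)>0$. Let $X$ have law $P^\Gamma$.

\medskip\noindent{\em Step 1: tiles.\/}
Choose a finite set $L\supseteq K$ with $|L|\ge\ell|K|/\delta$. By amenability
there is a finite set $\Phi\ni1$ such that
$$
 \Bigl|\bigcap_{g\in L}g\Phi\Bigr|\ge(1-\delta)\,|L\Phi| .
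$$
Let $D$ be a stopping set of density less than $\delta/|\Phi|^2$ with $X^D$ free.

Consider the following event concerning labels on $L\Phi$: the largest label on
$L\Phi$ lies in $\bigcap_{g\in L}g\Phi$, and none of the $\ell$ smallest labels on
$L$ lies in $K$. For i.i.d.\ uniform labels, it has probability at least
$1-2\delta$. By Lemma~\ref{l:labels}, there are labels derived from $X^D$ for
which the same bound holds. We may take them distinct on every translate of
$L\Phi\cup\Phi^{-1}$.

Let each site $g$ point to the site of $g\Phi$ with the largest label. A
{\em tile\/} is a nonempty set consisting of all the sites that point to a given
site $z$. It lies in $z\Phi^{-1}$. Hence tiles have at most $|\Phi|$ sites, and
the sites of a tile are linearly ordered by their labels. Call a tile
{\em usable\/} if it misses $D$ and has more than $\ell$ sites. The first $\ell$
sites of a usable tile form its {\em reserve\/}, and the rest form its
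{\em body\/}.

Let $E$ be the event that $K$ lies in the body of a usable tile. It is
determined by $X^D$. The tile containing $1$ lies in $\Phi\Phi^{-1}$, so it
meets $D$ with probability less than $\delta$. On the label event above, all of
$L$ lies in that tile, and $K$ avoids its first $\ell$ sites. Therefore
\begin{equation}\label{e:good}
 \Prob(E)\ge1-3\delta .
\end{equation}

\medskip\noindent{\em Step 2: clusters.\/}
For a usable tile $T$ with body $T^\circ$, define a law $\pi_T$ as follows. Draw
$(x,y)|_{T^\circ}$ from the marginal of $J$ on $T^\circ$. Independently, draw
$(X^*,W)$, and write $X^*$ on the reserve in order. Let $\pi_T$ be the law of the
pair
$$
 U:=x|_T,\qquad V:=(y|_{T^\circ},W),
$$
with coordinates listed in the order of the tile. Then $U$ has law $P^{|T|}$,
and
$$
 H(U)-H(V)=|T^\circ|\bigl(H(P)-H(Q)\bigr)+\gamma\ge\gamma .
$$
Since $J$ is invariant, $\pi_T$ depends only on the translation class of the
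ordered set $T$. So these laws form a finite collection $\Cc$.

Take $m$ from Proposition~\ref{p:block}. For each sequence in $\Cc^m$, fix a law
of $({\bf U},{\bf V})$ and a function $f$ as in that proposition. Applying~(F3)
to the set of first sites of usable tiles, partition these tiles into ordered
$m$-tuples, which we call {\em clusters\/}. The clusters are derived from $X^D$.

\medskip\noindent{\em Step 3: the new joining.\/}
We now draw a field $Y$ given $X$, using independent randomness for each of the
draws below. For each cluster $(T_1,\dots,T_m)$, put $U_i:=X|_{T_i}$. Draw
${\bf V}$ from its conditional law given ${\bf U}$, under the law fixed for
$(\pi_{T_1},\dots,\pi_{T_m})$. On the body of $T_i$, let $Y$ be the first
component of $V_i$. On the reserve of $T_i$, draw $Y$ from the law of $Y^*$
given $W$, where $W$ is set equal to the second component of $V_i$. At every
site $g$ outside the usable tiles, draw $Y_g$ from $\lambda(\cdot\,|\,X_g)$. Let
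$J'$ be the law of $(X,Y)$. It is invariant because all the rules are
equivariant.

Condition on $X^D$. By Lemma~\ref{l:fresh}(i), distinct clusters are
independent, and in each of them $({\bf U},{\bf V})$ has the law that we fixed.
Thus $(X,Y)$ is distributed on each body according to $J$. By
Proposition~\ref{p:insert}(ii), it is distributed on each reserve as
$(X^*,Y^*)$. In particular, $(X_g,Y_g)\in R$ for all $g$.

Still conditionally, the $V_i$ in a cluster are independent, and the two
components of each $V_i$ are independent. Hence $Y$ is i.i.d.\ with law $Q$ on
the usable tiles. The hypothesis of Lemma~\ref{l:fresh}(ii) is therefore met,
and $J'\in\Jc$.

On $E$, the conditional law of $(X,Y)|_K$ is the marginal of $J$. Together
with~\eqref{e:good}, this gives the bound on total variation. Also on $E$, the
value $Y_1$ is a coordinate of the vector ${\bf V}$ of the cluster containing
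$1$. That vector equals $f({\bf U})$ with conditional probability at least
$1-\delta$. Since $E$, the cluster and ${\bf U}$ are all functions of $X$, we
obtain $e(J')\le4\delta$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:amenable}}\label{s:baire}

\begin{proof}[{\bf Proof of Theorem~\ref{t:amenable}.}]
By Lemma~\ref{l:rigid} we may assume that $\lambda$ is not rigid. For each
$\varepsilon>0$, the set $\{e<\varepsilon\}$ is open in $\Jc$, and it is dense by
Proposition~\ref{p:dense}. By Baire's theorem, $\{e=0\}$ is a dense $G_\delta$.
If $e(J)=0$, then the conditional law of $y_1$ given $x$ is a point mass at some
$f(x)$. The formula $\phi(x)_g:=f(g^{-1}x)$ then defines a $\lambda$-factor.

Now let $H(P)=H(Q)$. If the transpose of $\lambda$ were rigid, then by
Lemma~\ref{l:rigid} the relation $R$ would be the graph of a bijection, contrary
to our assumption. So the argument also applies with $x$ and $y$ interchanged.
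Under a joining in the intersection of the two dense $G_\delta$ sets, each of
$x$ and $y$ is a function of the other. This gives the isomorphism.
\end{proof}

\begin{corollary}\label{c:subgroup}
Both conclusions of Theorem~\ref{t:amenable} hold whenever $\Gamma$ has an
infinite amenable subgroup $\Delta$.
\end{corollary}

\begin{proof}
Apply the map obtained for $\Delta$ on each coset $g\Delta$. Since that map
commutes with $\Delta$, the result does not depend on the choice of coset
representatives.
\end{proof}

In view of Section~\ref{s:rigid} and the necessity of~\eqref{e:ent}, this proves
Theorem~\ref{t:main}(a) and~(c).

\begin{remark}
Let $\lambda$ be an optimal coupling for some cost function on $A\times B$. By
linear programming duality, every coupling carried by $R$ is then optimal. With
the Hamming cost, we see that Ornstein's $\bar d$-distance between two
finite-valued i.i.d.\ processes is attained by a factor map from the one of
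larger entropy. When the entropies are equal, it is attained by an isomorphism.
\end{remark}

A factor is {\em finitary\/} if, almost surely, $\phi(x)_1$ is determined by a
finite set of coordinates of $x$, which may depend on $x$. On general posets
this cannot be required, however large the entropy gap.

\begin{example}
Let $S$ be the zigzag $b<a>c<a'>b'$. Let $P$ be uniform on $\{a,a'\}$, and let
$Q$ give masses $\varepsilon$, $1-2\varepsilon$, $\varepsilon$ to $b$, $c$, $b'$.
For small $\varepsilon>0$, Theorem~\ref{t:main}(a) gives a monotone factor
$Y=\phi(X)$ over any amenable group. If $\phi$ were finitary, then some word
$w\in\{a,a'\}^F$, on a finite set $F\ni1$, would force $Y_1=c$ almost surely.
With positive probability, $Y|_F$ is the word obtained from $w$ by writing $b$
for $a$ and $b'$ for $a'$. On that event $X|_F=w$ and $Y_1\ne c$, a
contradiction.\qed
\end{example}

\section{The monotone factor problem on nonamenable groups}\label{s:nonamenable}

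Together with Section~\ref{s:rigid}, the next theorem gives
Theorem~\ref{t:main}(b).

\begin{theorem}\label{t:nonamenable}
If $\Gamma$ is nonamenable and $\lambda$ is not rigid, then there is a
$\lambda$-factor from $P^\Gamma$ to $Q^\Gamma$.
\end{theorem}

We use the following result to amplify the entropy released by
Proposition~\ref{p:insert}.

\begin{theorem}[Bowen~\cite{Bowen19}]\label{t:bowen}
Let $\Gamma$ be nonamenable, and let $\beta$ be a probability measure on
$\{0,1\}$ that is not a point mass. Then there is a factor from $\beta^\Gamma$
to the i.i.d.\ uniform field on $[0,1]^\Gamma$.
\end{theorem}

The group need not contain a copy of $\Z$. We therefore apply
Theorem~\ref{t:amenable} along lines derived from a factor that is held fixed, a
device used in~\cite{Bowen12,Seward}.

\begin{proof}[{\bf Proof of Theorem~\ref{t:nonamenable}.}]
Take $\ell$ and $(X^*,W,Y^*)$ from Proposition~\ref{p:insert}, and put
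$N:=2\ell$. Choose a nondegenerate law $\beta$ on $\{0,1\}$ with
\begin{equation}\label{e:room}
 H(W)+NH(\beta)\le\ell H(P).
\end{equation}
Let $C^*$ have law $\beta^N$ and be independent of $(X^*,W)$. Let $\lambda'$ be
the joint law of $X^*$ and $(W,C^*)$. By~\eqref{e:room} and
Theorem~\ref{t:amenable}, there is a $\lambda'$-factor $\chi$ over $\Z$.

Let $X$ have law $P^\Gamma$, and let $D$ be a stopping set of density less than
$1/2$ with $X^D$ free. By~(F2), we can split $\Gamma$ into sets $G_1,\dots,G_N$
of density $1/N$, with $G_1,\dots,G_\ell$ disjoint from $D$. We can also find
bijections $\tau_i:G_1\to G_i$. By~(F3), we can partition $G_1$ into lines. All
of these objects are derived from $X^D$. For $g\in G_1$ put
$$
 \xi_g:=(X_{\tau_1(g)},\dots,X_{\tau_\ell(g)}).
$$
Given $X^D$, the $\xi_g$ are i.i.d.\ with law $P^\ell$, by
Lemma~\ref{l:fresh}(i). Apply $\chi$ to their sequence along each line. No choice
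of origin is needed, because $\chi$ commutes with the shift. We obtain a pair
$(W_g,C^*_g)$ for each $g\in G_1$. Let $C_{\tau_i(g)}$ be the $i$th bit of
$C^*_g$. This defines a field $C$ on all of $\Gamma$, derived from $X$.

Given $X^D$, the following three families are independent:
\begin{itemize}
\item the field $C$, which has law $\beta^\Gamma$;
\item the variables $W_g$, $g\in G_1$, which are i.i.d.\ copies of $W$;
\item the values of $X$ on $G_{\ell+1}\cup\cdots\cup G_N$.
\end{itemize}
By Theorem~\ref{t:bowen}, we may replace $C$ in this list by an i.i.d.\ uniform
field $(V_g)$ derived from it.

We now define $Y$ by inverse probability transforms. For $g\in G_1$, use $V_g$
to sample $(Y_{\tau_1(g)},\dots,Y_{\tau_\ell(g)})$ from the law of $Y^*$ given
$W=W_g$. For $g\in G_{\ell+1}\cup\cdots\cup G_N$, use $V_g$ to sample $Y_g$ from
$\lambda(\cdot\,|\,X_g)$. Then $Y$ is derived from $X$. By the independence just
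noted, it satisfies the hypothesis of Lemma~\ref{l:fresh}(ii), and so it has law
$Q^\Gamma$.

It remains to check that $(X,Y)$ lies in $R$ at the sites of
$G_1\cup\cdots\cup G_\ell$. For $g\in G_1$, the pair $(\xi_g,W_g)$ is a possible
value of $(X^*,W)$, because $\chi$ is a $\lambda'$-factor. Also, $W_g$ and the
word sampled from it form a possible value of $(W,Y^*)$. By conditional
independence, the three together form a possible value of $(X^*,W,Y^*)$.
Proposition~\ref{p:insert}(i) completes the proof.
\end{proof}

\section{The monotone factor problem on regular trees}\label{s:tree}

Let $\T$ be the regular tree of degree $d\ge3$. In this section ``factor'' and
``derived'' refer to the full automorphism group of $\T$. A field is free if
almost surely no automorphism other than the identity preserves it.
Lemma~\ref{l:rigid} holds here with the same proof. Theorem~\ref{t:main}(d)
therefore reduces to the following statement.

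\begin{theorem}\label{t:tree}
If $\lambda$ is not rigid, then there is a $\lambda$-factor from $P^\T$ to
$Q^\T$ that commutes with all automorphisms of $\T$.
\end{theorem}

Let $X$ have law $P^\T$, and let $Z$ be a free field with finitely many values
derived from $X$. Consider the space of isomorphism classes of rooted labeled
trees, equipped with the law of $Z$ seen from a fixed vertex. Moving the root
defines a countable Borel equivalence relation on this space. The relation is
ergodic, and it preserves the measure because the automorphism group is
unimodular. Almost every class is a copy of $\T$. Facts (F1)--(F3) are general
statements about such relations~\cite{KM,KST}, and they remain valid with balls
in place of the sets $gK$. So do Lemmas~\ref{l:labels} and~\ref{l:fresh}. Two
further facts are needed.

\begin{lemma}\label{l:treestop}
Proposition~\ref{p:sparse} holds on $\T$.
\end{lemma}

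\begin{proof}
Repeat its proof with $gF$ replaced by the ball of a large radius $r$ about $g$,
and with $k$ the size of that ball. Only the freeness of $M=M(X)$ needs a new
argument.

Let $N_n(v)$ count the vertices of $M$ at distance $n$ from $v$, and let
$v\ne w$. Choose vertices $z_1,\dots,z_m$ at distance $n$ from $v$, at mutual
distances greater than $2r$, whose paths to $w$ pass through $v$. We can let
$m\to\infty$ as $n\to\infty$. Choose $z_j'$ at distance $r$ from $z_j$ and at
distance $n+r$ from $v$. The ball of radius $r$ about $z_j'$ misses the sphere of
radius $n$ about $w$. It meets the sphere of radius $n$ about $v$ only in $z_j$.

Condition on $X$ off $\{z_1',\dots,z_m'\}$. Then $N_n(w)$ is constant, while
$N_n(v)$ is a constant plus a binomial variable with success probability $P(a)$.
The number of its trials is itself binomial, with parameters $m$ and
$P(a)^{k-1}$. Hence $\Prob(N_n(v)=N_n(w))\to0$. So almost surely no automorphism
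preserving $M$ sends $v$ to $w$. There are only countably many pairs $(v,w)$, and
thus $M$ is free.
\end{proof}

\begin{lemma}\label{l:free}
Let $Z$ be free as above, and let $G$ be a set of density $1/2$ derived from $Z$.
Then there is a free action of the free group $\F_2$ on $G$, derived from $Z$.
\end{lemma}

\begin{proof}
Adjacency in $\T$ is a treeing of the equivalence relation of $Z$. By Gaboriau's
theorems~\cite{Gaboriau}, the relation therefore has cost $d/2$, and its
normalized restriction to a set of measure $1/2$ is treeable with cost
$1+2(d/2-1)\ge2$. By Hjorth's theorem~\cite{Hjorth}, in the form stated
in~\cite{GL}, an ergodic treeable relation of cost at least $2$ contains the
orbit relation of an essentially free action of $\F_2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:tree}.}]
Adjoin an independent fair bit to the second coordinate of $\lambda$. The
resulting coupling is not rigid, so Theorem~\ref{t:nonamenable} applies to it
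over $\F_2$. Then apply Theorem~\ref{t:bowen} to the bits. We obtain an
equivariant map $\chi$ that turns a field of law $P^{\F_2}$ into two independent
fields. The first has law $Q^{\F_2}$ and is paired with the input in $R$ at every
site. The second is i.i.d.\ uniform.

Let $D$ be a stopping set on $\T$ of density less than $1/2$ with $X^D$ free.
From $X^D$ derive a set $G$ of density $1/2$ that misses $D$, a bijection $\tau$
from $G$ to its complement, and a free action of $\F_2$ on $G$. Write this as a
right action, so that each orbit is identified with $\F_2$ up to left
translation. Apply $\chi$ to $X$ on every orbit. This gives values $Y_v$ and
uniform variables $V_v$ for $v\in G$. Finally, use $V_v$ to sample $Y_{\tau(v)}$
from $\lambda(\cdot\,|\,X_{\tau(v)})$.

The field $Y$ is derived from $X$, and $(X_v,Y_v)\in R$ at every vertex. Given
$X^D$, the values of $Y$ on $G$, the variables $V_v$, and the values of $X$ off
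$G$ form three independent families. Hence Lemma~\ref{l:fresh}(ii) applies, and
$Y$ has law $Q^\T$.
\end{proof}

\end{document}
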